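\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Continuous symmetrizations and nonlocal seminorms]{Continuous symmetrizations and strict decay of nonlocal seminorms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Delgadino and Vaughan that Gagliardo seminorms decay at a linear rate under continuous Steiner symmetrization. If a function is not radially decreasing, then its values at four points single out two intervals of its level sets that move towards each other. A first moment identity gives the gain from this pair, and all other pairs can be discarded. The kernel is never regularized.
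\end{abstract}

\maketitle

\section{Introduction}

In \cite{DV}, Delgadino and Vaughan studied the symmetry of critical points of energies that contain the Gagliardo seminorm
\[
[f]_{W^{s,p}(\R^n)}^p=\int_{\R^n}\int_{\R^n}\frac{|f(x)-f(y)|^p}{|x-y|^{n+sp}}\,dx\,dy .
\]
Their central estimate says that continuous Steiner symmetrization lowers this quantity to first order, unless $f$ is radially decreasing. They applied it to steady states of the fractional thin film equation. The purpose of this note is to prove that estimate directly from the definitions.

\subsection{Continuous rearrangements}

The continuous Steiner symmetrization $f^\tau$ slides the intervals that make up the level sets of $f$ towards a hyperplane, see Section~\ref{sec:prelim}. Sliding intervals were used to prove rearrangement inequalities by Rogers \cite{Rogers} and by Brascamp, Lieb and Luttinger \cite{BLL}. Brock \cite{Brock95,Brock00} developed them into a method for the symmetry of solutions to elliptic equations. For motion at unit speed, Carrillo, Hittmeir, Volzone and Yao \cite{CHVY} obtained a linear rate of decay for attractive interaction energies.

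We call $f$ \emph{radially decreasing} about $z$ if $f(x)\ge f(y)$ whenever $|x-z|\le|y-z|$. The following is \cite[Theorem 1.1]{DV}.

\begin{thm}\label{thm:main}
Suppose that $f\in L^1(\R^n)\cap C(\R^n)$ is nonnegative and is not radially decreasing about any point. Then there are a hyperplane $H$ and a time $\tau_0>0$, both depending only on $f$, with the following property. For every $0<s<1$ and $1<p<\infty$, there is $\gamma=\gamma(n,s,p,f)>0$ such that the continuous Steiner symmetrization of $f$ about $H$ satisfies
\begin{equation}\label{eq:main}
[f^\tau]_{W^{s,p}(\R^n)}^p\le[f]_{W^{s,p}(\R^n)}^p-\gamma\tau\quad\hbox{for all}~0\le\tau\le\tau_0 .
\end{equation}
\end{thm}

The proof in \cite{DV} regularizes the kernel and then retraces the proofs of Lemmas 2.16 and 2.17 and Proposition 2.15 of \cite{CHVY}, checking that the constants do not depend on the regularization. A further lemma separates heights when $p\neq2$. In both papers, asymmetry is measured by the part of a level set that lies outside its symmetric rearrangement. This part may be spread over arbitrarily many small intervals, so the gain has to be collected from many pairs of intervals while they merge.

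Here we detect asymmetry pointwise. Suppose that a set on the line contains a neighborhood of $a_1>0$ and misses a neighborhood of a point $a_0$ with $|a_0|\le a_1$. The gap at $a_0$ takes a definite time to close. Until then, whatever mergers occur, the component containing $a_1$ has positive midpoint and moves to the left. Two more points give a component, of another level set, that moves to the right. This one pair already yields a linear gain, which is computed in the identity \eqref{eq:moment}. The four points and the hyperplane are found together, by placing the origin at a maximum of a Gaussian average of $f$.

The remaining ingredients are known. Layer-cake decompositions of $|f(x)-f(y)|^p$ appear in \cite{AL,FS,DV}. The preprint \cite{LE} makes a similar reduction to pairs of one-dimensional level sets, with the same weight in the heights, to prove an energy estimate for a symmetrization with a different speed. The monotonicity \eqref{eq:monotone} is the classical sliding argument, and the formula for two intervals that we use to prove it can be found, for instance, in \cite[Section 4.2]{ZQ}. The Gaussian center is a rotation invariant variant of the nonlinear center of mass in \cite[Proposition 3.2]{DV}. No result from these works is assumed below.

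\subsection{Organization of the paper}

Section~\ref{sec:prelim} recalls the symmetrization and identifies the level sets of $f^\tau$. Section~\ref{sec:main} gives the one-dimensional estimate and deduces Theorem~\ref{thm:main}.

\section{Continuous Steiner symmetrization}\label{sec:prelim}

We take $H=\{x_n=0\}$ and write $x=(x',x_n)\in\R^{n-1}\times\R$. When $n=1$, the primed variables are absent. The definitions are those of \cite{CHVY,DV}.

\begin{defn}
Let $A\subset\R$ be open with finite measure. For $\tau\ge0$, the set $A^\tau=M^\tau(A)$ is obtained as follows.
\begin{enumerate}
\item \emph{Finitely many components.} Each component moves rigidly with velocity $-\sgn(c)$, where $c$ is its current midpoint and $\sgn(0)=0$. Intervals that touch are merged into one open interval, which then follows the same rule.
\item \emph{Infinitely many components.} We set $A^\tau=\bigcup_m A_m^\tau$, where $A_m$ is the union of the first $m$ components of $A$.
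\end{enumerate}
\end{defn}

\begin{defn}
For a nonnegative $f\in L^1(\R^n)\cap C(\R^n)$, we set
\[
f^\tau(x)=\int_0^\infty\chi_{M^\tau(U_{x'}^h)}(x_n)\,dh,\quad\hbox{where}\quad U_{x'}^h=\{x_n\in\R: f(x',x_n)>h\}.
\]
\end{defn}

Throughout, we discard the null set of $x'$ for which $f(x',\cdot)\notin L^1(\R)$. Thus every $U_{x'}^h$ with $h>0$ is open and has finite measure.

Suppose that $A$ and $B$ have finitely many components. There are then only finitely many times at which an interval merges or stops. We call all other positive times \emph{regular}. Given components $I$ of $A^\tau$ and $J$ of $B^\tau$, let $d$ be the distance between their midpoints. Since $-\sgn$ is nonincreasing,
\begin{equation}\label{eq:d}
\dot d\le0\quad\hbox{at every regular time}.
\end{equation}
Let $I^*,J^*$ be the translates of $I,J$ centered at the origin, and put
\[
\varphi(t)=\chi_{I^*}*\chi_{J^*}(t)=\min\Big\{|I|,\ |J|,\ \Big(\frac{|I|+|J|}{2}-|t|\Big)_+\Big\}.
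\]
This function is continuous, even and nonincreasing in $|t|$, and its integral is $|I||J|$.

The next two facts are standard. We include their proof for completeness.

\begin{lem}\label{lem:basic}
Let $\tau\ge0$.
\begin{enumerate}
\item For open sets $A\subset B$ of finite measure, $|A^\tau|=|A|$ and $|A^\tau\setminus B^\tau|=0$.
\item For each $h>0$, the sets $\{f^\tau(x',\cdot)>h\}$ and $M^\tau(U_{x'}^h)$ agree up to a null set.
\end{enumerate}
\end{lem}

\begin{proof}
For finite unions of intervals, $|A^\tau|$ is constant, while $|A^\tau\cap B^\tau|=\sum_{I,J}\varphi(d)$ is continuous in $\tau$ and nondecreasing by \eqref{eq:d}. This gives (1) for finite unions. In particular, for general $A$, the sets $A_m^\tau$ increase to $A^\tau$ up to null sets. Hence $|A^\tau|=|A|$ and $|A^\tau\cap B^\tau|\ge|A\cap B|$ pass to the limit, which proves (1).

For (2), write $E_h=M^\tau(U_{x'}^h)$ and $g=f^\tau(x',\cdot)$. By (1) and Fubini's theorem, $g\ge h$ almost everywhere in $E_h$ and $g\le h$ almost everywhere outside $E_h$. So, up to null sets, $E_k\subset\{g>h\}\subset E_h$ for all $k>h$. Finally, $|E_k|=|U_{x'}^k|\to|U_{x'}^h|=|E_h|$ as $k\downarrow h$.
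\end{proof}

\section{On Theorem \ref{thm:main}}\label{sec:main}

We will deduce the theorem from a criterion that involves only four values of $f$.

\begin{prop}\label{prop:four}
Let $f\in L^1(\R^n)\cap C(\R^n)$ be nonnegative. Assume that there are $a',b'\in\R^{n-1}$ and real numbers $a_0,a_1,b_0,b_1$ with
\begin{align}
f(a',a_0)&<f(a',a_1), & |a_0|&\le a_1,\label{eq:right}\\
f(b',b_0)&<f(b',b_1), & |b_0|&\le -b_1.\label{eq:left}
\end{align}
Then the conclusion of Theorem~\ref{thm:main} holds with $H=\{x_n=0\}$.
\end{prop}

We first reduce to one dimension. For measurable $A,B\subset\R$ and $r>0$, let
\[
N_r(A,B)=\big|\{(x,y)\in A\times B:|x-y|<r\}\big|.
\]
Write $\xi=(x',h)$ and $\eta=(y',u)$ for points of $X=\R^{n-1}\times(0,\infty)$, and set
\[
K(\xi,\eta,r)=\frac{p(p-1)(n+sp)\,|h-u|^{p-2}}{(|x'-y'|^2+r^2)^{(n+sp+2)/2}}.
\]
Direct integration shows that
\begin{align*}
(f(x)-f(y))_+^p&=p(p-1)\iint_{\{f(y)\le u<h<f(x)\}}(h-u)^{p-2}\,du\,dh,\\
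\frac{1}{|x-y|^{n+sp}}&=\int_{|x_n-y_n|}^\infty\frac{(n+sp)\,r\,dr}{(|x'-y'|^2+r^2)^{(n+sp+2)/2}}.
\end{align*}
Multiplying these identities and applying Tonelli's theorem, we obtain
\begin{equation}\label{eq:layer}
[f]_{W^{s,p}(\R^n)}^p=2\iint_{\{h>u\}}\int_0^\infty N_r\big(U_{x'}^h,\R\setminus U_{y'}^u\big)\,K(\xi,\eta,r)\,r\,dr\,d\xi\,d\eta .
\end{equation}
By Lemma~\ref{lem:basic}(2), the same formula holds for $f^\tau$ with the sets $M^\tau(U_{x'}^h)$ and $M^\tau(U_{y'}^u)$.

For open sets $A,B$ of finite measure, define the gain
\[
G_r^\tau(A,B)=N_r(A^\tau,B^\tau)-N_r(A,B).
\]
Since $N_r(A,\R\setminus B)=2r|A|-N_r(A,B)$ and $|A^\tau|=|A|$, we have
\begin{equation}\label{eq:complement}
N_r(A,\R\setminus B)=N_r(A^\tau,\R\setminus B^\tau)+G_r^\tau(A,B).
\end{equation}
It therefore remains to bound the gain from below.

\begin{lem}\label{lem:one-d}
For open sets $A,B\subset\R$ of finite measure,
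\begin{equation}\label{eq:monotone}
G_r^\tau(A,B)\ge0\quad\hbox{for all}~r>0,~\tau\ge0 .
\end{equation}
Suppose also that $|a_0|\le a_1$, $|b_0|\le-b_1$ and that, for some $\delta>0$,
\begin{equation}\label{eq:gaps}
a_1+t\in A,\quad a_0+t\notin A,\quad b_1+t\in B,\quad b_0+t\notin B\qquad\hbox{for all}~|t|<2\delta .
\end{equation}
Then, with $R=a_1-b_1+|A|+|B|$,
\begin{equation}\label{eq:strict}
\int_0^R G_r^\tau(A,B)\,r\,dr\ge16\,\delta^3\tau\quad\hbox{for all}~0\le\tau\le\delta .
\end{equation}
\end{lem}

\begin{proof}
It is enough to treat sets with finitely many components. Indeed, $G_r^\tau(A_m,B_m)$ converges to $G_r^\tau(A,B)$ and is bounded in absolute value by $|A||B|$. Moreover, for large $m$, the sets $A_m,B_m$ inherit \eqref{eq:gaps}, and their value of $R$ is no larger.

For such sets, $N_r(A^\tau,B^\tau)$ is continuous in $\tau$. It is the sum, over the components $I$ of $A^\tau$ and $J$ of $B^\tau$, of the terms $N_r(I,J)=\int_{-r-d}^{r-d}\varphi(t)\,dt$. At regular times, \eqref{eq:d} and $|r-d|\le r+d$ give
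\begin{equation}\label{eq:pair}
\partial_\tau N_r(I,J)=|\dot d|\,\big(\varphi(r-d)-\varphi(r+d)\big)\ge0 .
\end{equation}
This proves \eqref{eq:monotone}.

Now assume \eqref{eq:gaps} and fix a regular time $\tau<\delta$. Endpoints move with speed at most one and no new endpoints are created. Hence $A^\tau$ contains $(a_1-\delta,a_1+\delta)$ and is disjoint from $(a_0-\delta,a_0+\delta)$. The component $I$ of $A^\tau$ that contains $a_1$ therefore satisfies
\[
|I|\ge2\delta,\qquad \inf I\ge a_0+\delta,\qquad\sup I\ge a_1+\delta .
\]
As $a_0+a_1\ge0$, its midpoint is at least $\delta$. In the same way, the component $J$ of $B^\tau$ that contains $b_1$ has $|J|\ge2\delta$ and midpoint at most $-\delta$. For this pair,
\[
d\ge2\delta,\qquad\dot d=-2,\qquad d+\frac{|I|+|J|}{2}=\sup I-\inf J\le R .
\]
The last inequality shows that $\varphi(r\pm d)=0$ for $r\ge R$. Since $\varphi$ is even,
\begin{equation}\label{eq:moment}
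\int_0^R\big(\varphi(r-d)-\varphi(r+d)\big)\,r\,dr=\int_\R\varphi(r-d)\,r\,dr=d\,|I||J|\ge8\delta^3 .
\end{equation}
By \eqref{eq:pair}, we may drop all other pairs and conclude that
\[
\int_0^R\partial_\tau N_r(A^\tau,B^\tau)\,r\,dr\ge16\delta^3 .
\]
Integration in time gives \eqref{eq:strict}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:four}]
Insert \eqref{eq:complement} into \eqref{eq:layer}. Both $G_r^\tau$ and $K$ are nonnegative and unchanged when $\xi$ and $\eta$ are swapped, so the following identity holds in $[0,\infty]$:
\begin{equation}\label{eq:identity}
[f]_{W^{s,p}(\R^n)}^p=[f^\tau]_{W^{s,p}(\R^n)}^p+\iint_{X\times X}\int_0^\infty G_r^\tau(U_{x'}^h,U_{y'}^u)\,K(\xi,\eta,r)\,r\,dr\,d\xi\,d\eta .
\end{equation}

Pick $h_0$ strictly between the two values of $f$ in \eqref{eq:right}, and $u_0$ strictly between those in \eqref{eq:left}. Since $f$ is continuous, there are $\delta>0$ and open balls $\Omega_+,\Omega_-\subset X$, centered at $(a',h_0)$ and $(b',u_0)$, such that $A=U_{x'}^h$ and $B=U_{y'}^u$ satisfy \eqref{eq:gaps} for all $\xi\in\Omega_+$ and $\eta\in\Omega_-$. These choices do not involve $s$ or $p$.

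In \eqref{eq:identity}, keep only $(\xi,\eta)\in\Omega_+\times\Omega_-$ and
\[
r<R(\xi,\eta)=a_1-b_1+|U_{x'}^h|+|U_{y'}^u| .
\]
Since $K$ is decreasing in $r$, the bound \eqref{eq:strict} yields \eqref{eq:main} with
\[
\tau_0=\delta\qquad\hbox{and}\qquad\gamma=16\,\delta^3\iint_{\Omega_+\times\Omega_-}K\big(\xi,\eta,R(\xi,\eta)\big)\,d\xi\,d\eta .
\]
The integrand is positive almost everywhere, so $\gamma>0$. Also $\gamma<\infty$, because $R\ge a_1-b_1>0$ and $p-2>-1$.
\end{proof}

It remains to choose the hyperplane and the four points.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $f\in L^1(\R^n)$ and $f\not\equiv0$, the function $z\mapsto\int_{\R^n}e^{-|x-z|^2}f(x)\,dx$ is smooth, positive, and tends to zero at infinity. Place the origin at a maximum point. The gradient vanishes there, that is,
\begin{equation}\label{eq:center}
\int_{\R^n}x\,e^{-|x|^2}f(x)\,dx=0 .
\end{equation}
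As $f$ is not radially decreasing about the origin, there are points $P,Q$ with $|P|\le|Q|$ and $f(P)<f(Q)$. An orthogonal change of coordinates, which preserves \eqref{eq:center}, makes $Q-P$ a positive multiple of $e_n$. Then $P=(a',a_0)$ and $Q=(a',a_1)$ with $a_0<a_1$ and $|a_0|\le|a_1|$, so \eqref{eq:right} holds.

If $f(b',t)<f(b',-t)$ for some $b'$ and some $t>0$, then \eqref{eq:left} holds with $b_0=t$ and $b_1=-t$. Otherwise, the last component of \eqref{eq:center} reads
\[
\int_{\{x_n>0\}}x_n\,e^{-|x|^2}\big(f(x',x_n)-f(x',-x_n)\big)\,dx=0
\]
with a continuous, nonnegative integrand. Then $f$ is even in $x_n$, and \eqref{eq:left} holds with $b'=a'$, $b_0=-a_0$ and $b_1=-a_1$. In either case, Proposition~\ref{prop:four} completes the proof.
\end{proof}

\begin{rem}
The hyperplanes used in \cite{DV} and \cite{CHVY} work as well. There, $f$ is not symmetric decreasing across $\{x_n=0\}$, and $\int_{\R^n}\psi(x_n)f(x)\,dx=0$ with $\psi=\arctan$ or $\psi=\sgn$, respectively. The first property gives \eqref{eq:right}, after reversing the $x_n$-axis if necessary. The last paragraph of the proof, with $\psi(x_n)$ in place of $x_ne^{-|x|^2}$, then gives \eqref{eq:left}.
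\end{rem}

\end{document}
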